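\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remo}{Remark}
\numberwithin{equation}{section}

\newcommand{\Bz}{\mathbb{Z}}
\newcommand{\Br}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Zero entropy and limits of integrable systems]
{Geodesic flows on $T^2$ with zero topological entropy which are not limits of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37J30, Secondary 37B40, 37E30, 53C22}
\keywords{topological entropy, integrability, geodesic flows on tori, Katok's question}

\begin{abstract}
Geodesic flows on $T^2$ with zero topological entropy share many features with integrable
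systems. A.~Katok asked whether every conservative system of low dimension and zero entropy is
a limit of integrable ones. We give a negative answer in the smooth topology, for a notion of
integrability which includes Bott integrals, analytic integrals and autonomous Hamiltonians.
Arbitrarily close to every flat metric on $T^2$ we find a reversible Finsler metric with zero
entropy and a $C^6$-neighborhood of it which contains no integrable metric. Every closed
oriented surface carries area-preserving diffeomorphisms with the same property in the
$C^5$-topology. Moreover, the closure of the systems with a nowhere flat first integral is
nowhere dense among the systems of zero entropy. The obstruction is a second order invariant of
a homoclinic loop. It vanishes for integrable systems and survives perturbations, but it is
compatible with zero entropy.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
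\section{Introduction}

Let $F$ be a Riemannian or reversible Finsler metric on the torus $T^2$, and let $\phi^t$ be its
geodesic flow on the unit tangent bundle $ST^2$. If the topological entropy of $\phi^t$
vanishes, the flow looks integrable on a large scale. E.~Glasmachers and G.~Knieper \cite{GK1}
proved that each lifted geodesic then escapes inside a Euclidean strip, and that its asymptotic
direction is a continuous first integral. There are also invariant tori for all rotation numbers
\cite{GK2,Sch}. Such a flow need not be integrable: J.~P.~Schr\"oder \cite{Sch} found reversible
Finsler metrics with zero entropy and ergodic components of positive measure. However, these
examples are constructed as limits of integrable systems, as are all examples obtained by the
method of D.~V.~Anosov and A.~Katok \cite{AK}. This leads to the following question of Katok
\cite{K04}, see also \cite{BH}.

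\begin{quote}
{\it Is every conservative system with zero topological entropy, in dimension two for maps and
in dimension three for flows, a limit of integrable systems?}
\end{quote}

The question leaves open the topology and the meaning of integrability. We consider smooth
topologies and the following notion. Smooth always means $C^\infty$, and an area-preserving map
is a smooth map which preserves a given area form.

\begin{dfn}[tame first integrals]~\\
A smooth function is called flat at a point if all its derivatives of positive order vanish
there. A function $I$ which is invariant under a flow or a diffeomorphism is called a tame first
integral if at least one of the following conditions holds.
\begin{itemize}
\item[(T1)] $I$ is of class $C^1$, and the periodic orbits on which $dI$ vanishes have bounded
minimal period.
\item[(T2)] $I$ is smooth and nowhere flat.
\end{itemize}
A Finsler metric is called integrable if its geodesic flow has a tame first integral on the unit
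tangent bundle. A diffeomorphism is called integrable if one of its iterates has a tame first
integral.
\end{dfn}

\begin{remo}
Bott integrals and non-constant real-analytic integrals satisfy (T2), and so does the quadratic
integral of a Liouville metric. For a surface diffeomorphism, (T1) holds whenever the critical
set of $I$ is a finite graph. It also holds for the Hamiltonian of an autonomous Hamiltonian
diffeomorphism, however degenerate. Even periodic maps and irrational pseudo-rotations are
integrable in our sense, because for them a constant function satisfies (T1).
\end{remo}

Our first theorem concerns geodesic flows. It applies for instance to all flat metrics and to
all Liouville metrics.\\

\noindent{\bf Theorem~I.}
{\it Let $F_0$ be a reversible Finsler metric on $T^2$ with zero topological entropy whose
geodesic flow has a non-constant smooth first integral on $ST^2$. Then every
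$C^\infty$-neighborhood of $F_0$ contains a reversible Finsler metric $F$ with the following two
properties. The topological entropy of $F$ vanishes, and some $C^6$-neighborhood of $F$ contains
no integrable Finsler metric.}\\

The same phenomenon occurs for maps.\\

\noindent{\bf Theorem~II.}
{\it Let $M$ be a closed connected surface with an area form. Let $f_0$ be an area-preserving
diffeomorphism of $M$ with zero topological entropy and a non-constant smooth first integral, for
example the identity. Then every $C^\infty$-neighborhood of $f_0$ contains an area-preserving
diffeomorphism $f$ with zero topological entropy such that some $C^5$-neighborhood of $f$
contains no integrable area-preserving diffeomorphism.}\\

It follows that limits of Bott integrable or analytically integrable systems are exceptional
among the systems of zero entropy.\\

\noindent{\bf Theorem~III.}
{\it Let $\mathcal Z$ be either the space of reversible Finsler metrics on $T^2$ with zero
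topological entropy, or the space of area-preserving diffeomorphisms of $M$ with zero topological
entropy, endowed with the $C^\infty$-topology. Then the systems of the same kind which have a
nowhere flat smooth first integral belong to $\mathcal Z$, and their closure is nowhere dense in
$\mathcal Z$.}\\

\begin{remo}~
\begin{enumerate}
\item[1)]
We do not settle every reading of Katok's question. The theorems say nothing about $C^0$-limits.
They also do not cover the most liberal notion of integrability, which admits any first integral
that is non-constant on every open set. In fact, in the region where we perturb, our examples
are locally integrable away from a single separatrix. What we show is that no small perturbation
can remove the infinitely many singular orbits accumulating on this separatrix. Finally, our
construction does not produce Riemannian metrics.
\item[2)]
In the positive direction, B.~Bramham \cite{Br} proved that smooth irrational pseudo-rotations of
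the disc are $C^0$-limits of periodic maps. P.~Le~Calvez \cite{LC} gave a finite dimensional
proof. M.~Brandenbursky and M.~Khanevsky \cite{BK} gave a negative answer, in the $C^0$-topology,
to the variant of the question in which the approximating maps have to be autonomous. For the
converse problem, whether integrability forces zero entropy, see \cite{Pa} and the recent papers
\cite{CJ,LLZ} on analytic integrals.
\item[3)]
The tools in the proofs are classical. It goes back to Poincar\'e that split separatrices and
non-degenerate periodic orbits obstruct first integrals, see \cite{Ko}. We describe the return
along a homoclinic loop by the separatrix map, see \cite{TZ}. A.~Katok and R.~Krikorian
\cite{KK} used this description to study invariant circles near a non-split separatrix. The
normal form in Section~\ref{sec-flat} is a resonant normal form of Nekhoroshev type with smooth
cut-off functions, as in \cite{BL}. Our small parameter is the distance to the separatrix. This
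makes the remainder flat along the separatrix, so that it can be removed without changing the
jets there.
\end{enumerate}
\end{remo}

In Section~\ref{sec-saddle} we collect the results which we quote. We also attach to a saddle two
local first integrals, one along the stable and one along the unstable manifold. In
Section~\ref{sec-flat} we perturb an autonomous Hamiltonian to second order along a homoclinic
loop, and then restore zero entropy by a flat correction. In Section~\ref{sec-obs} we show that
the two local first integrals of the resulting map do not match, and that this excludes tame
first integrals for all nearby maps. Section~\ref{sec-proofs} contains the proofs of the three
theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological entropy and saddles}\label{sec-saddle}

By the variational principle, a system on a compact space has zero topological entropy if and
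only if all its ergodic invariant probability measures have zero entropy. We need three further
facts.

\begin{theorem}\label{entropy}~
\begin{enumerate}
\item[(a)] {\rm (L.-S.~Young \cite{Y})} A continuous flow on a compact surface has zero
topological entropy.
\item[(b)] {\rm (T.~Ohno \cite{O})} For flows without fixed points on a compact metric space,
vanishing of the topological entropy is preserved by time changes.
\item[(c)] {\rm (A.~Katok \cite{K80}, for flows see also \cite{LS})} Consider a smooth
diffeomorphism of a closed surface, or a smooth flow without fixed points on a closed
$3$-manifold. If its topological entropy is positive, it has a hyperbolic periodic orbit with a
transverse homoclinic point.
\end{enumerate}
\end{theorem}

By a {\it saddle} of an area-preserving map we mean a fixed point with eigenvalues $\lambda>1$
and $\lambda^{-1}$.

\begin{theorem}\label{normal}~
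\begin{enumerate}
\item[(a)] {\rm (S.~Sternberg \cite{St}, see also \cite{BLW})} Near a saddle of an
area-preserving map $g$ there are smooth symplectic coordinates $(u,v)$ in which $g$ is the
time-one map of a Hamiltonian $K=k(uv)$, where $k(0)=0$ and $k'(0)=\log\lambda$.
\item[(b)] {\rm (Y.~Colin de Verdi\`ere, J.~Vey \cite{CV})} Near a non-degenerate critical point
of index one, a smooth function on a surface has the form $k(uv)$ with $k'(0)>0$ in suitable
smooth symplectic coordinates.
\end{enumerate}
\end{theorem}

The flow of $k(uv)$ needs the time $(2\log r-\log|uv|)/k'(uv)$ to pass from $|v|=r$ to $|u|=r$.
As a function of the energy $E=k(uv)-k(0)$, this time has the form
\begin{equation}\label{passage}
A_1(E)\log\frac1{|E|}+A_2(E), \qquad A_1,A_2 \text{ smooth near } 0,\quad A_1(0)>0 .
\end{equation}

Let $o$ be a saddle of $g$. A formal power series at $o$ which is invariant under some iterate
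$g^m$ is a power series in $K$. Indeed, its lowest homogeneous part is invariant under
$(u,v)\mapsto(\lambda^mu,\lambda^{-m}v)$, hence it is a multiple of some $(uv)^j$. We subtract a
multiple of $K^j$ and repeat the argument.

The coordinates in Theorem~\ref{normal} need not depend continuously on $g$, so we normalize $K$.
Choose affine coordinates $(w_1,w_2)$ centered at $o$ which diagonalize $Dg(o)$. Locally this can
be done continuously in $g$. Let $Y$ be a smooth function of $K$ whose Taylor series in these
coordinates starts with $w_1w_2$ and has no term $w_1^2w_2^2$. Near a point of the stable,
respectively unstable, manifold of $o$ we put
$$
y^s=Y\circ g^n, \qquad\text{respectively}\qquad y^u=Y\circ g^{-n},
$$
where $n$ is large. These germs do not depend on $n$. Each vanishes on the corresponding arc of
the invariant manifold and has non-zero differential there.

\begin{lemma}\label{transport}
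Let $I$ be a smooth function such that $I\circ g^m-I$ is flat at $o$ for some $m\geq1$. Then
there is a smooth function $\Phi$ of one variable such that $I-\Phi(Y)$ vanishes to infinite
order at $o$. At each point of the stable manifold, the Taylor coefficients of $I\circ g^{mn}$
converge to those of $\Phi(y^s)$ as $n\to\infty$. The same holds for $I\circ g^{-mn}$ and
$\Phi(y^u)$ on the unstable manifold.
\end{lemma}

\begin{proof}
The Taylor series of $I$ is a power series in $Y$, and Borel's lemma provides $\Phi$. Near a
point $z$ of the stable manifold we have
$$I\circ g^{mn}-\Phi(y^s)=(I-\Phi(Y))\circ g^{mn}$$
for large $n$. Each derivative of $g^{mn}$ at $z$ grows at most exponentially in $n$. Each
derivative of $I-\Phi(Y)$ at $g^{mn}(z)$ decays faster than any exponential. The unstable case is
symmetric.
\end{proof}

\begin{cor}\label{match}
Let $I$ be a smooth first integral of $g^m$ which is not flat at $o$, and let $z$ be a homoclinic
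point of $o$. Then the stable and the unstable arc through $z$ coincide near $z$. If $dy^s(z)$ is
a positive multiple of $dy^u(z)$, then $y^s$ and $y^u$ have the same Taylor series at $z$.
\end{cor}

\begin{proof}
We may assume $I(o)=0$. Then $\Phi=\pm\Psi^d$ near $0$, where $d\geq1$, $\Psi(0)=0$ and
$\Psi'(0)>0$. By Lemma~\ref{transport}, $I$ agrees to infinite order with $\pm\Psi(y^s)^d$ along
the stable arc and with $\pm\Psi(y^u)^d$ along the unstable arc. Let $\partial$ be a coordinate
vector field transverse to both arcs. The function $\partial^{d-1}I$ vanishes on both arcs, and
$\partial^dI(z)\neq0$. By the implicit function theorem the arcs coincide near $z$.

The Taylor series of $\Psi(y^s)$ and $\Psi(y^u)$ at $z$ have the same $d$-th power, so they
differ by a root of unity. Under the assumption on the differentials this root is $1$.
\end{proof}

Combining the first assertion with Theorem~\ref{entropy}(c), we recover a well-known fact.

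\begin{cor}\label{zero}
A Finsler metric on $T^2$, or an area-preserving diffeomorphism of a closed surface, has zero
topological entropy if it has a nowhere flat smooth first integral.
\end{cor}

Next we show that the $2$-jets of $y^s$ and $y^u$ depend continuously on the map.

\begin{lemma}\label{continuity}
Let $g_j\to g$ in the $C^5$-topology, where all maps are area-preserving and $o$ is a saddle of
$g$. Fix a compact arc of the stable manifold of $o$. Let $z_j$ be points on its continuations
for $g_j$, with $z_j\to z$. Then the $2$-jet at $z_j$ of the function $y^s$ of $g_j$ converges to
the $2$-jet at $z$ of the function $y^s$ of $g$. The same holds for $y^u$.
\end{lemma}

\begin{proof}
Let $o_j$ be the saddle of $g_j$ near $o$, let $\lambda_j>1$ be its eigenvalue, and let $Q_j$ be
the Taylor polynomial of degree four of the corresponding function $Y_j$. We compare coefficients
in $Y_j\circ g_j=Y_j$. For $i\neq l$, the product of $\lambda_j^{i-l}-1$ and the coefficient of
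$w_1^iw_2^l$ in $Q_j$ is a polynomial in the coefficients of lower degree and in the Taylor
coefficients of $g_j$. Hence $Q_j$ converges to the polynomial $Q$ of $g$. The functions
$R_j=Q_j\circ g_j-Q_j$ are bounded in $C^5$ near $o$, and their $4$-jets at $o_j$ vanish.

Choose $1<\mu<\lambda<\Lambda$ with $\Lambda^2<\mu^3$. By the stable manifold theorem and the
chain rule we have, uniformly for large $j$,
$$
|g_j^n(z_j)-o_j|\leq C\mu^{-n},\qquad \|Dg_j^n(z_j)\|\leq C\Lambda^n,\qquad
\|D^2g_j^n(z_j)\|\leq C\Lambda^{2n}.
$$
Therefore the $2$-jet at $z_j$ of
$$Q_j\circ g_j^{n+1}-Q_j\circ g_j^n=R_j\circ g_j^n$$
is $O((\Lambda^2/\mu^3)^n)$. So the $2$-jets of $Q_j\circ g_j^n$ at $z_j$ converge as
$n\to\infty$, uniformly in $j$. For fixed $j$, the same estimate applied to $Y_j-Q_j$ shows that
the limit is the $2$-jet of $y^s$. For fixed $n$, these jets converge to the $2$-jet of
$Q\circ g^n$ at $z$. We may thus interchange the two limits.
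\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the Entropy by a Flat Correction}\label{sec-flat}

In this section and the next we work with the following {\it model}. Let $D\subset\Br^2$ be a
smoothly bounded closed topological disc, and let $H_0$ be a smooth function on $D$ which is
constant on $\partial D$. Let $\Gamma\subset\operatorname{int}D$ be a component of $H_0^{-1}(0)$
which contains exactly one critical point $o$, non-degenerate of index one. Then $\Gamma$
consists of $o$ and two homoclinic orbits of the Hamiltonian flow. We fix one of them and call it
$\gamma$.

Choose $E_0>0$ so small that the following two statements hold.
\begin{itemize}
\item The component $N$ of $\{|H_0|<E_0\}$ containing $\Gamma$ has its closure in
$\operatorname{int}D$, and this closure contains no other critical point.
\item Along an arc of $\gamma$ there are flow box coordinates $(s,E)$, with $|s|\leq5$ and
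$|E|<E_0$, in which $H_0=E$ and the area form is $ds\wedge dE$.
\end{itemize}
Our convention for Hamilton's equations is $\dot s=\partial_EH$, $\dot E=-\partial_sH$.

Let $0<E_1<\min\{E_0,100^{-4}\}$. Let $\chi$ be a smooth function supported in $(-E_1,E_1)$ and
equal to $1$ near $0$. Let $\beta\geq0$ be a non-zero even smooth function supported in
$(-\frac14,\frac14)$. We put
$$
P(t,s,E)=E^2\chi(E)\,\beta(s)\cos2\pi t ,\qquad t\in\Br/\Bz,
$$
and extend $P$ by zero outside the flow box.

\begin{theorem}\label{correction}
There is a smooth function $H_\eps(t,z)$ of $(\eps,t,z)\in[0,1]\times\Br/\Bz\times D$ with the
following properties.
\begin{enumerate}
\item[(i)] It equals $H_0(z)$ if $\eps=0$, and also if $z$ lies outside a fixed compact subset of
$N$.
\item[(ii)] $H_\eps-H_0-\eps P$ vanishes to infinite order along $\Gamma$.
\item[(iii)] The time-one map $f_\eps:D\to D$ of $H_\eps$ has zero topological entropy for every
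$\eps$.
\end{enumerate}
\end{theorem}

The set $N\setminus\Gamma$ consists of three annuli foliated by periodic orbits of $H_0$. On the
one which is not adjacent to $\gamma$ we keep $H_0$. Let $\mathcal A$ be one of the other two.
Each orbit in $\mathcal A$ crosses $\{s=0\}$ once per period. By Theorem~\ref{normal}(b), its
period $\tau(E)$ has the form (\ref{passage}).

Let $\theta\in\Br/\Bz$ be the time since the last crossing, divided by $\tau$. We put
$$
\Omega=1/\tau,\qquad \xi=|E|^{-1/4},\qquad \xi_1=E_1^{-1/4}>100,
$$
and use $(\theta,\xi)$ as coordinates on $\mathcal A$. Approaching $\Gamma$ means
$\xi\to\infty$. Since $\xi\partial_\xi=-4E\partial_E$, formula (\ref{passage}) gives
\begin{equation}\label{omega}
\frac{C^{-1}}{\log\xi}\leq\Omega\leq\frac{C}{\log\xi},\qquad
|\partial_\xi^j\Omega|\leq C_j\,\xi^{-j},\qquad
|\partial_\xi^j\tau|\leq C_j\,\xi^{-j}\log\xi
\end{equation}
for $\xi\geq\xi_1$.

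\begin{dfn}
Let $S^m$ be the space of smooth real functions of $(\eps,t,\theta,\xi)$ which vanish for
$\eps=0$ and for $\xi\leq\xi_1$, and which are $O(\xi^{-m})$ together with each of their partial
derivatives. We put $S^\infty=\bigcap_mS^m$.
\end{dfn}

On the support of $P$ we have $s=\tau\theta$ and $E^2=\xi^{-8}$. By (\ref{omega}), derivatives of
$P$ cost only powers of $\log\xi$. Hence
$$\eps P\in S^7 .$$

Let $e$ be the variable conjugate to $t$. The Poisson bracket on the extended phase space is
$$
\{A,B\}=A_tB_e-A_eB_t+\Omega\,(A_\theta B_E-A_EB_\theta),
\qquad \partial_E=\pm\tfrac14\xi^5\partial_\xi .
$$
Writing $L=\partial_t+\Omega\,\partial_\theta$, we obtain
\begin{equation}\label{bracket}
\{S^m,S^l\}\subset S^{m+l-5},\qquad LS^m\subset S^m,\qquad \{e+E,B\}=-LB .
\end{equation}

For $k=(k_1,k_2)\in\Bz^2$ let $d_k=k_1+k_2\Omega$. We call $k$ {\it resonant at $\xi$} if
$$|k|\leq2\xi^{1/2}\qquad\text{and}\qquad |d_k|\leq2/\xi .$$
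A function $Z=\sum_kZ_k(\eps,\xi)\exp(2\pi i(k_1t+k_2\theta))$ is called {\it resonant} if
$Z_k(\eps,\xi)=0$ whenever $k$ is not resonant at $\xi$.

\begin{lemma}\label{cohom}
For $A\in S^m$ there exist $B\in S^{m-1}$ and a resonant $Z\in S^m$ such that $LB\in S^m$ and
$A-LB-Z\in S^\infty$.
\end{lemma}

\begin{proof}
Let $\kappa$ be an even smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We
define $B$ and $Z$ by their Fourier coefficients
$$
B_k=\frac{1-\kappa(\xi d_k)}{2\pi i\,d_k}\,A_k,\qquad
Z_k=\kappa(\xi d_k)\,\kappa(|k|\xi^{-1/2})\,A_k .
$$
Each derivative of $A_k$ is $O((1+|k|)^{-l}\xi^{-m})$ for every $l$. By (\ref{omega}), the
derivatives of positive order of $\xi d_k$ are $O(1+|k|)$, and so are those of $|k|\xi^{-1/2}$.
The function $(1-\kappa(x))/x$ is bounded together with all its derivatives. Hence $B\in S^{m-1}$
and $LB,Z\in S^m$.

The Fourier coefficients of $A-LB-Z$ are $\kappa(\xi d_k)(1-\kappa(|k|\xi^{-1/2}))A_k$. They
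vanish unless $|k|\geq\xi^{1/2}$. Their rapid decay in $k$ therefore implies rapid decay in
$\xi$.
\end{proof}

For $B\in S^6$ let $\Phi_B^\sigma$ be the Hamiltonian flow of $B$ on the extended phase space. It
fixes $t$, and the $\theta$- and $\xi$-components of its vector field belong to $S^1$. Hence the
flow is complete. For $|\sigma|\leq1$ it displaces $(\theta,\xi)$ by a bounded amount, and all
derivatives of this displacement are bounded. In particular, composition with $\Phi_B^\sigma$
preserves each $S^m$, uniformly for $|\sigma|\leq1$.

\begin{lemma}\label{normalform}
There exist $B\in S^6$, a resonant $Z\in S^7$ and $R\in S^\infty$ such that
$$(e+E+\eps P)\circ\Phi^1_B=e+E+Z+R .$$
\end{lemma}

\begin{proof}
For $B\in S^6$ with $LB\in S^7$ we put
$$\mathcal T(B)=(e+E+\eps P)\circ\Phi_B^1-e-E$$
and $\ad_BA=\{A,B\}$. By (\ref{bracket}), $\ad_B$ maps $S^m$ to $S^{m+1}$. Taylor's formula in
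$\sigma$ gives, for every $l$,
$$
\mathcal T(B)\equiv\sum_{n<l}\Big(\frac{\ad_B^n(\eps P)}{n!}-\frac{\ad_B^n(LB)}{(n+1)!}\Big)
\mod S^{7+l}.
$$
Let $m\geq7$, $B'\in S^{m-1}$ and $LB'\in S^m$. Then $\ad_{B'}$ maps $S^7$ to $S^{m+1}$, and the
expansion shows that
\begin{equation}\label{increment}
\mathcal T(B+B')\equiv\mathcal T(B)-LB'\mod S^{m+1}.
\end{equation}

We now construct, for $m\geq7$, functions $B^{(m)}\in S^{m-1}$ with $LB^{(m)}\in S^m$ and
resonant functions $Z^{(m)}\in S^m$ such that
$$
A^{(m)}:=\mathcal T\Big(\sum_{7\leq j<m}B^{(j)}\Big)-\sum_{7\leq j<m}Z^{(j)}\in S^m .
$$
We start from $A^{(7)}=\eps P$. Given $A^{(m)}\in S^m$, we obtain $B^{(m)}$ and $Z^{(m)}$ from
Lemma~\ref{cohom}. Then $A^{(m+1)}\in S^{m+1}$ by (\ref{increment}).

As in Borel's lemma, we choose $r_m\to\infty$ fast enough and put
$$
B=\sum_m\big(1-\kappa(\xi/r_m)\big)B^{(m)},\qquad Z=\sum_m\big(1-\kappa(\xi/r_m)\big)Z^{(m)} .
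$$
Then $B-\sum_{j<m}B^{(j)}\in S^{m-1}$ and $Z-\sum_{j<m}Z^{(j)}\in S^m$ for all $m$. The function
$Z$ is resonant, because the cut-off functions depend only on $\xi$. Furthermore,
$B-\sum_{j<m}B^{(j)}$ differs from $B^{(m)}$ by an element of $S^m$, so its image under $L$ lies
in $S^m$. By (\ref{increment}) we get $\mathcal T(B)-Z\in S^m$ for every $m$.
\end{proof}

\begin{lemma}\label{resonant}
Let $Z\in S^7$ be resonant, and fix $\eps$. Then every ergodic invariant probability measure of
the time-one map of $E+Z$ on $\mathcal A$ has zero entropy.
\end{lemma}

\begin{proof}
For a rational line $\ell\subset\Br^2$ through the origin, let $X_\ell$ be the set of all
$\xi\geq\xi_1$ at which some non-zero $k\in\ell\cap\Bz^2$ is resonant. These sets are closed and
form a locally finite family. Each of them is bounded, because (\ref{omega}) gives
$|d_k|\geq C^{-1}/\log\xi$ for large $\xi$, with a constant depending only on $\ell$. They are
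also pairwise disjoint. Indeed, if $k$ and $k'$ are resonant at $\xi>100$, then
$$
|k_1k_2'-k_1'k_2|=|d_kk_2'-d_{k'}k_2|\leq8\xi^{-1/2}<1,
$$
so $k$ and $k'$ are parallel.

Near a value of $\xi$ outside $\bigcup_\ell X_\ell$, the function $Z$ does not depend on
$(t,\theta)$. The corresponding circle in $\mathcal A$ is invariant and is rotated rigidly.
Orbits cannot cross these circles. Hence an ergodic measure is supported either on one of them,
or on the compact invariant set which lies over a component of some $X_\ell$.

Near such a component, $Z$ depends on $(t,\theta)$ only through $k_1t+k_2\theta$, where $k$
generates $\ell\cap\Bz^2$. Moreover $k_2\neq0$, since $|d_k|<1$. In the variable
$\theta+k_1t/k_2$ the equations of motion are autonomous. Thus, on this invariant set, the
$|k_2|$-th iterate of the time-one map belongs to a flow on a compact annulus or on a circle. By
Theorem~\ref{entropy}(a) its entropy vanishes.
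\end{proof}

\begin{proof}[Proof of Theorem~\ref{correction}]
On each of the two annuli adjacent to $\gamma$ we apply Lemma~\ref{normalform} and define
$$
H_\eps=H_0+\eps P-R\circ\Phi_B^{-1}.
$$
Elsewhere we put $H_\eps=H_0$.

The correction $R\circ\Phi_B^{-1}$ belongs to $S^\infty$. Each derivative of $\theta$ and $\xi$
with respect to the Cartesian coordinates of $D$ is bounded by a power of $\xi$. For $\xi$ this
is clear. For $\theta$ it follows from (\ref{passage}) and two further facts: each point of
$\mathcal A$ reaches the transversal $\{s=0\}$ within time $O(\log\xi)$, and each derivative of
the flow of $H_0$ grows at most exponentially in time. Consequently the correction and all its
Cartesian derivatives tend to zero at $\Gamma$. So $H_\eps$ is smooth and satisfies (i) and (ii).

We have $(e+H_\eps)\circ\Phi_B^1=e+E+Z$. Hence on each of the two annuli $f_\eps$ is conjugate to
the map in Lemma~\ref{resonant}. On the rest of $D$ it equals the time-one map of $H_0$. Thus all
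its ergodic measures have zero entropy, and (iii) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Persistent Obstruction to Integrability}\label{sec-obs}

We fix $\eps\in(0,1]$ and write $f=f_\eps$. The point $o$ is a saddle of $f$, and $\gamma$ is
still a homoclinic loop. For a map $g$ close to $f$ we denote the continuation of the saddle by
$o_g$.

\begin{lemma}[Main Lemma]\label{main}
There is a $C^5$-neighborhood $\mathcal U$ of $f$ in the space of area-preserving embeddings
$D\to\Br^2$ with the following property. Let $g\in\mathcal U$ and $m\geq1$, and let $I\in C^1(D)$
satisfy $I\circ g^m=I$ wherever the left hand side is defined.
\begin{enumerate}
\item[(a)] If $I$ is smooth, it is flat at $o_g$.
\item[(b)] The differential $dI$ vanishes at periodic points of $g$ of arbitrarily large minimal
period.
\end{enumerate}
\end{lemma}

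\begin{proof}
{\it Step 1. The functions $y^s$ and $y^u$ of $f$ do not match.}
By Theorem~\ref{correction}(ii), all jets of $f$ along $\Gamma$ are those of the time-one map of
$H_0+\eps P$. Near $\gamma$ the equations of this Hamiltonian are
$$
\dot s=1+O(E),\qquad \dot E=-\eps E^2\beta'(s)\cos2\pi t .
$$
Let $z_0$ be the point $(s,E)=(-\frac54,0)$. An orbit which starts at time $0$ at a point $(s,E)$
near $z_0$ crosses the support of $\beta$, and its energy changes by
$$
-\eps E^2\int\beta'(r)\cos2\pi(r-s)\,dr+O(E^3)=2\pi\eps\,\hat\beta\,E^2\sin2\pi s+O(E^3).
$$
Here $\hat\beta=\int\beta(r)\cos2\pi r\,dr>0$. Hence, for all $n\geq2$, the $2$-jet of
$H_0\circ f^n$ at $z_0$ is that of $E-2\pi\eps\hat\beta E^2$, while the $2$-jet of
$H_0\circ f^{-n}$ is that of $E$.

The function $H_0\circ f-H_0$ is flat at $o$. So Lemma~\ref{transport} applies to $H_0$, and
$\Phi'(0)\neq0$ because $o$ is non-degenerate. The two jets above are those of $\Phi(y^s)$ and
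$\Phi(y^u)$. We conclude that $y^s$ and $y^u$ have the same differential at $z_0$, but different
$2$-jets.\\

{\it Step 2. A dichotomy.}
From now on we write $(a,b)$ instead of $(s,E)$ for the flow box coordinates. For $g$ close to
$f$, the arc $\{|a|\leq4\}$ of $\gamma$ continues to an arc $\gamma^u$ of the unstable manifold
of $o_g$ and to an arc $\gamma^s$ of its stable manifold. They are graphs $b=b^u(a)$ and
$b=b^s(a)$ of $C^1$-small functions. We claim that one of the following cases occurs.
\begin{enumerate}
\item[Case 1)] The function $b^u-b^s$ takes both signs on $(-3,3)$.
\item[Case 2)] The arcs $\gamma^u$ and $\gamma^s$ coincide.
\end{enumerate}

To prove this, consider the closed curve which follows the unstable branch from $o_g$ to $a=-1$,
then a segment $\sigma$ of the line $a=-1$, and then the stable branch back to $o_g$. This curve
and its image under $g$ enclose the same area. So the signed area between $\gamma^u$ and
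$\gamma^s$, from $\sigma$ to $g(\sigma)$, is zero. If $b^u-b^s$ does not take both signs, the two
branches must therefore coincide on a fundamental domain. By invariance they then coincide
everywhere.

By Step 1 and Lemma~\ref{continuity} we can choose $\mathcal U$ so small that the following holds
in Case 2.
\begin{equation}\label{mismatch}
\begin{gathered}
\text{At the point of $\gamma^s$ with $a=-\tfrac54$, the $2$-jets of $y^s$ and $y^u$ differ,}\\
\text{and $dy^s$ is a positive multiple of $dy^u$.}
\end{gathered}
\end{equation}

{\it Step 3. Proof of (a).}
In both cases the arcs intersect. Suppose that $I$ is smooth and not flat at $o_g$. By
Corollary~\ref{match}, the non-empty closed set $\{b^u=b^s\}$ is open. So we are in Case 2, and
the second assertion of that corollary contradicts (\ref{mismatch}).\\

{\it Step 4. The return along the loop.}
For the proof of (b) we fix $g$. No uniformity in $g$ is needed any more.

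Consider the chart of Theorem~\ref{normal}(a) at $o_g$. Let $E=\pm K$, with the sign chosen such
that $E>0$ in the quadrant between our two branches. Near the local unstable branch let $E^u=E$,
and let $\sigma^u$ be the time of the flow of $K$, measured from the transversal $|u|=r$. The
rules
$$\sigma^u\circ g=\sigma^u+1,\qquad E^u\circ g=E^u$$
extend $(\sigma^u,E^u)$ to coordinates on a neighborhood $V$ of $\gamma^u$. In the same way,
starting from $|v|=r$, we obtain coordinates $(\sigma^s,E^s)$ near $\gamma^s$. The forms
$d\sigma^u\wedge dE^u$ and $d\sigma^s\wedge dE^s$ equal the area form, up to a common sign.

Let $T(E)$ be the passage time (\ref{passage}) of $K$. Then $T\to\infty$ and $T'\to-\infty$ as
$E\downarrow0$. For $z$ near $\gamma^s$ with small $E^s(z)>0$ we have
\begin{equation}\label{return}
\sigma^u(g^nz)=\sigma^s(z)+n-T(E^s(z)),\qquad E^u(g^nz)=E^s(z),
\end{equation}
whenever the right hand sides are the coordinates of a point in $V$.

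We claim that there is a subarc $\{a_-\leq a\leq a_+\}$ of $\gamma^s\cap V$, with $|a_\pm|<3$,
such that
\begin{equation}\label{signs}
\begin{gathered}
\text{$E^s-E^u$ has opposite signs on the lines $a=a_-$ and $a=a_+$}\\
\text{at all points where $E^s$ is positive and sufficiently small.}
\end{gathered}
\end{equation}

In Case 1 we take a small $\eta>0$ and an interval on which $|b^u-b^s|\leq\eta$, with the values
$\eta$ and $-\eta$ at its two endpoints. If $\eta$ is small enough, this subarc lies in $V$. At
its endpoints $E^s$ vanishes and $E^u$ has opposite signs, which gives (\ref{signs}).

In Case 2 we regard $(\sigma^s,E^s)$ as functions of $(\sigma,E)=(\sigma^u,E^u)$. Then $E^s$ and
$\sigma^s-\sigma$ are $1$-periodic in $\sigma$. The functions $E^s$ and $E^u$ are obtained from
$y^s$ and $y^u$ by the same local diffeomorphism of $\Br$. So (\ref{mismatch}) yields
$$
E^s-E=c(\sigma)E^d+O(E^{d+1}),
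$$
where $d\geq1$ and the periodic function $c$ does not vanish identically. The form
$E^sd\sigma^s-E\,d\sigma$ is closed and periodic, and it vanishes on $\{E=0\}$. Moreover
$\int_0^1\partial_\sigma\sigma^s\,d\sigma=1$. Therefore
$$
\int_0^1(E^s-E)\,\partial_\sigma\sigma^s\,d\sigma=0\qquad\text{for all small } E .
$$
Since $\partial_\sigma\sigma^s>0$ on $\{E=0\}$, the function $c$ takes both signs. This proves
(\ref{signs}).\\

{\it Step 5. Proof of (b).}
Write $\sigma^u=\Sigma^u(a,E^u)$ and $\sigma^s=\Sigma^s(a,E^s)$. Both functions are increasing in
$a$. For a large multiple $n$ of $m$ we put
$$
\Delta=\Sigma^s(a,E^s)+n-T(E^s)-\Sigma^u(a,E^s).
$$
For fixed $a$, this function increases from $-\infty$ to a large positive value as $E^s$ runs
through a small interval $(0,e_0]$ independent of $n$. Fix a small $\eta>0$. Then
$$\mathcal R_n=\{a_-\leq a\leq a_+,\ |\Delta|\leq\eta\}$$
is a rectangle with coordinates $(a,\Delta)$. It converges to our subarc of $\gamma^s$ as
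$n\to\infty$.

Let $w$ be the displacement $g^n-\mathrm{id}$ on $\mathcal R_n$, computed in the chart $(a,E^u)$.
By (\ref{return}), its first component has the sign of $\Delta$, and its second component is
$E^s-E^u$. So the first component has opposite signs on the sides $\Delta=\pm\eta$. By
(\ref{signs}), the second component has opposite signs on the sides $a=a_\pm$. Hence the winding
number of $w$ along $\partial\mathcal R_n$ is $\pm1$. The zero set $X$ of $w$ is a compact subset
of the open arc $\{\Delta=0,\ a_-<a<a_+\}$.

Suppose that $dI\neq0$ on $X$. Near $X$ the vector field
$$
G(z)=\int_0^1\nabla I\big(z+rw(z)\big)\,dr
$$
is continuous and non-zero. It is orthogonal to $w$, because $I\circ g^n=I$. Since $X$ lies in an
arc, we can cover it by the interiors of finitely many disjoint closed topological discs in
$\mathcal R_n$ on which $G$ is defined and non-zero. Along the boundary of each disc, the
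orthogonal fields $w$ and $G$ have the same winding number, which is zero. So the winding number
of $w$ along $\partial\mathcal R_n$ vanishes, a contradiction.

Thus $dI$ vanishes at some fixed point $z_n\in\mathcal R_n$ of $g^n$. The points $z_n$ accumulate
only on $\gamma^s$, which contains no periodic point. Hence their minimal periods tend to
infinity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications to Geodesic Flows and Surface Maps}\label{sec-proofs}

It remains to place the model of Section~\ref{sec-flat} near a regular level of a first integral.

\begin{lemma}\label{eight}
Let $h$ be a smooth function on an open interval $J$, with $h'(p_0)=0$ and $h''(p_0)\neq0$, and
let $q\geq1$. Then there are functions $H_0(x,p)$ on $\Br/\Bz\times J$, arbitrarily
$C^\infty$-close to $h(p)$, with the following properties.
\begin{enumerate}
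\item[(i)] $H_0-h$ has compact support and is $\frac1q$-periodic in $x$.
\item[(ii)] There is a disc $D$ on which $H_0$ is a model, up to an additive constant. The $q$
translates of $D$ by $(j/q,0)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the signs of $h$ and $H_0$ if necessary, we may assume $h''(p_0)>0$. Let $W$ be a Morse
function on $\Br/\Bz$ with exactly two local maxima, of heights $W_1>W_2$. Put
$$H_0=h(p)+\eta\,\chi_0(p)\,W(qx),$$
where $\chi_0$ is a cut-off function equal to $1$ near $p_0$ and $\eta>0$ is small.

Each lower maximum of $W(qx)$ gives a non-degenerate critical point of $H_0$ of index one. The
component of its level set is given by
$$h(p)-h(p_0)=\eta\,(W_2-W(qx))$$
over a component of $\{W(qx)\leq W_2\}$. This is a figure eight without further critical points.
It lies over an interval of length less than $1/q$. We take for $D$ the disc bounded by a nearby
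outer level curve.
\end{proof}

\begin{proof}[Proof of Theorem~I]
We identify $ST^2$ with the unit cosphere bundle by the Legendre transform. By Sard's theorem the
first integral has a non-empty regular level. Let $\mathbb T$ be a component of it. By the
Liouville--Arnold theorem, $\mathbb T$ is a torus on which the flow is conjugate to a linear
flow, and there are action-angle coordinates near $\mathbb T$ in $T^*T^2$.

All geodesics in $\mathbb T$ have the same mean velocity $\rho\in\Br^2$. If $\rho$ were zero,
their lifts would be bounded. This is excluded for reversible metrics with zero entropy, by
Theorem~I of \cite{GK1} and the remark on Finsler metrics made there; see also \cite{Sch}. The
reversed torus $-\mathbb T$ has mean velocity $-\rho$. So we can choose the action-angle
neighborhood disjoint from its reverse.

In the following we make $C^\infty$-small changes of the unit cosphere bundle inside this
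neighborhood, and the symmetric changes inside its reverse. The result is always the unit
cosphere bundle of a reversible Finsler metric close to $F_0$.

In the plane of actions the unit cosphere bundle is a regular curve. After a small local change
of this curve, it has a point with rational normal direction and non-zero curvature. The flow in
the changed region is still linear on invariant tori, so the entropy remains zero. After an
integral linear change of the coordinates, with angles $(t,x)$ and actions $(e,p)$, the cosphere
bundle is given near the corresponding torus by
$$e+h(p)=0,\qquad h'(p_0)=0,\quad h''(p_0)\neq0 .$$

Take $H_0$ and $D$ from Lemma~\ref{eight} with $q=1$. Let $H_\eps$ be given by
Theorem~\ref{correction} on $D$, with the additive constant restored, and by $H_0$ outside $D$.
For small $\eps>0$ we define $F$ by the hypersurface
$$e+H_\eps(t,x,p)=0 .$$
On this invariant piece the geodesic flow is a time change of the flow of $H_\eps$ in the
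variables $(t,x,p)$. By Theorem~\ref{correction}(iii) and Theorem~\ref{entropy}(a),(b), it has
zero entropy there. The same holds on the reversed piece, and elsewhere nothing has been changed.
So $F$ has zero topological entropy.

Now let $F'$ be a Finsler metric which is $C^6$-close to $F$. Its dual norm is $C^6$-close to
that of $F$. Hence its unit cosphere bundle is locally given by $e+H'=0$, with $H'$ close to
$H_\eps$ in $C^6$. The return map $g$ of its geodesic flow to the section $\{t=0\}$ preserves
$dx\wedge dp$ and is $C^5$-close to $f_\eps$ on $D$.

A first integral of the flow restricts to a first integral of $g$, and it is constant in the flow
direction. So it is critical, or flat, wherever its restriction is. By the Main Lemma~\ref{main},
it satisfies neither (T1) nor (T2).
\end{proof}

\begin{proof}[Proof of Theorem~II]
Choose a component of a regular level of the first integral. It is a circle which is periodic
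under $f_0$, of minimal period $l$ say. It lies in an annulus $A$ of level curves such that
$f_0^l(A)=A$ and $A,\dots,f_0^{l-1}(A)$ are pairwise disjoint. On $A$ the map $f_0^l$ commutes
with the Hamiltonian flow of the first integral. In action-angle coordinates it therefore has the
form
$$f_0^l(x,p)=(x+\omega(p),p).$$

Let $\psi$ be an area-preserving diffeomorphism of $A$ which agrees with $f_0^l$ outside a compact
set. We define $f=f_0^{1-l}\circ\psi$ on $A$, and $f=f_0$ elsewhere. Then $f^l=\psi$ on $A$. If
$\psi$ is $C^\infty$-close to $f_0^l$ and has zero entropy, then $f$ is $C^\infty$-close to $f_0$
and has zero entropy.

We construct $\psi$ in three steps. First, by a small local change of $\omega$, we arrange that
$\omega(p_0)=r/q$ in lowest terms and $\omega'(p_0)\neq0$ for some $p_0$. Let $h'=\omega-r/q$.

Second, we take $H_0$ and $D$ from Lemma~\ref{eight}. Let $\varphi^t$ be the flow of $H_0$, and
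let $\psi_1$ be the composition of $\varphi^1$ with the rotation by $r/q$. These two maps
commute. So $\psi_1^q=\varphi^q$, and the discs $D,\dots,\psi_1^{q-1}(D)$ are pairwise disjoint.

Third, we apply Theorem~\ref{correction} to the model $qH_0$ on $D$, with small $\eps>0$. We put
$\psi=\psi_1\circ\varphi^{-q}\circ f_\eps$ on $D$, and $\psi=\psi_1$ elsewhere.

Then $\psi^q=f_\eps$ on $D$, and $\psi^q=\varphi^q$ outside the orbit of $D$. Hence $\psi$ and $f$
have zero entropy. If $g$ is area-preserving and $C^5$-close to $f$, then $g^{lq}$ is $C^5$-close
to $f_\eps$ on $D$. A first integral of an iterate of $g$ is also a first integral of an iterate
of $g^{lq}$. By the Main Lemma~\ref{main}, it satisfies neither (T1) nor (T2).
\end{proof}

\begin{proof}[Proof of Theorem~III]
Let $\mathcal I$ be the set of systems with a nowhere flat smooth first integral. By
Corollary~\ref{zero} we have $\mathcal I\subset\mathcal Z$. An open subset of $\mathcal Z$ which
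meets the closure of $\mathcal I$ contains an element of $\mathcal I$. By Theorem~I or
Theorem~II, it then also contains a system outside this closure. Hence the closure of
$\mathcal I$ has empty interior in $\mathcal Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V.~Anosov, A.~B.~Katok, {\it New examples in smooth ergodic theory. Ergodic
diffeomorphisms}, Trans. Moscow Math. Soc. {\bf 23} (1970).

\bibitem{BL} D.~Bambusi, B.~Langella, {\it A $C^\infty$ Nekhoroshev theorem}, Math. Eng. {\bf 3}
(2021).

\bibitem{BLW} A.~Banyaga, R.~de la Llave, C.~E.~Wayne, {\it Cohomology equations near hyperbolic
points and geometric versions of Sternberg linearization theorem}, J. Geom. Anal. {\bf 6} (1996).

\bibitem{Br} B.~Bramham, {\it Periodic approximations of irrational pseudo-rotations using
pseudoholomorphic curves}, Ann. of Math. {\bf 181} (2015).

\bibitem{BH} B.~Bramham, H.~Hofer, {\it First steps towards a symplectic dynamics}, Surv. Differ.
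Geom. {\bf 17} (2012).

\bibitem{BK} M.~Brandenbursky, M.~Khanevsky, {\it $C^0$-gap between entropy-zero Hamiltonians and
autonomous diffeomorphisms of surfaces}, Israel J. Math. (2023).

\bibitem{CJ} X.~Chen, X.~Jiang, {\it A proof of the analytic entropy conjecture},
arXiv:2610.14065.

\bibitem{CV} Y.~Colin de Verdi\`ere, J.~Vey, {\it Le lemme de Morse isochore}, Topology {\bf 18}
(1979).

\bibitem{GK1} E.~Glasmachers, G.~Knieper, {\it Characterization of geodesic flows on $T^2$ with
and without positive topological entropy}, Geom. Funct. Anal. {\bf 20} (2010), arXiv:0707.0666.

\bibitem{GK2} E.~Glasmachers, G.~Knieper, {\it Minimal geodesic foliation on $T^2$ in case of
vanishing topological entropy}, J. Topol. Anal. {\bf 3} (2011), arXiv:1101.1660.

\bibitem{K80} A.~Katok, {\it Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES {\bf 51} (1980).

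\bibitem{K04} A.~Katok, {\it Five most resistant problems in dynamics}, lecture notes, 2004.

\bibitem{KK} A.~Katok, R.~Krikorian, {\it On the accumulation of separatrices by invariant
circles}, Ergodic Theory Dynam. Systems {\bf 42} (2022).

\bibitem{Ko} V.~V.~Kozlov, {\it Symmetries, topology and resonances in Hamiltonian mechanics},
Springer, 1996.

\bibitem{LC} P.~Le Calvez, {\it A finite dimensional approach to Bramham's approximation
theorem}, Ann. Inst. Fourier {\bf 66} (2016).

\bibitem{LS} Y.~Lima, O.~Sarig, {\it Symbolic dynamics for three-dimensional flows with positive
topological entropy}, J. Eur. Math. Soc. {\bf 21} (2019).

\bibitem{LLZ} F.~Liu, X.~Liu, X.~Zhang, {\it Analytic Liouville integrable geodesic flow has zero
entropy}, arXiv:2610.16640.

\bibitem{O} T.~Ohno, {\it A weak equivalence and topological entropy}, Publ. Res. Inst. Math.
Sci. {\bf 16} (1980).

\bibitem{Pa} G.~P.~Paternain, {\it Entropy and completely integrable Hamiltonian systems}, Proc.
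Amer. Math. Soc. {\bf 113} (1991).

\bibitem{Sch} J.~P.~Schr\"oder, {\it Tonelli Lagrangian systems on the 2-torus and topological
entropy}, arXiv:1308.6518.

\bibitem{St} S.~Sternberg, {\it The structure of local homeomorphisms, III}, Amer. J. Math.
{\bf 81} (1959).

\bibitem{TZ} D.~Treschev, O.~Zubelevich, {\it Introduction to the perturbation theory of
Hamiltonian systems}, Springer, 2010.

\bibitem{Y} L.-S.~Young, {\it Entropy of continuous flows on compact 2-manifolds}, Topology
{\bf 16} (1977).

\end{thebibliography}

\end{document}
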